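# Recognizing graceful graphs is NP-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph with $m$ edges is *graceful* if its vertices can be given distinct labels from $\{0,\dots,m\}$ so that the absolute differences along the edges are exactly $1,\dots,m$. We prove that deciding whether a graph is graceful is NP-complete. We also prove a gap version. For an absolute constant $\varepsilon>0$, it is NP-hard to distinguish graceful graphs from graphs in which every labeling by integers in $[0,(1+\varepsilon)m]$ produces fewer than $(1-\varepsilon)m$ distinct positive differences. The reduction adapts the method of walls and padding that Biedl and Mondal used for drawing trees on a given grid.

## 1. Introduction

All graphs are finite and simple. Given $f:V(G)\to\mathbb Z$, the *length* of an edge $uv$ is $|f(u)-f(v)|$. A *graceful labeling* of a graph with $m$ edges is an injection $f:V(G)\to\{0,\dots,m\}$ under which all edges have different lengths. The notion is due to Rosa [16] and the name to Golomb [10]. The problem of determining which graphs are graceful goes back to these papers and has a very large literature, surveyed by Gallian [9].

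### Previous results

The classical general results are obstructions. An Eulerian graph with $m\equiv1,2\pmod 4$ is not graceful [16]. The complete graph $K_n$ is not graceful for $n\ge5$ [10]. Erdős showed that almost no graph is graceful (see [11]).

The known hardness results concern neighboring problems.

* Acharya, Rao and Arumugam [2] and Rao and Sahoo [15] embed graphs in graceful graphs. They deduce that problems such as chromatic number and clique remain NP-complete *on* graceful graphs. This does not address recognition.
* Antony, Laavanya and Devi Yamini [4] prove NP-hardness of *graceful coloring*. In that variant only edges with a common endpoint need different lengths.

Recognizing graceful graphs is clearly in NP. To my knowledge, it has remained open whether it is NP-hard, and no hardness of approximation was known.

### New results

A vertex is *universal* if it is adjacent to all other vertices.

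**Theorem 1.** *Deciding whether a graph is graceful is NP-complete, even for graphs with a universal vertex.*

Call a graph with $m$ edges *$\varepsilon$-graceful* if some map $f:V(G)\to\mathbb Z\cap[0,(1+\varepsilon)m]$, not necessarily injective, produces at least $(1-\varepsilon)m$ distinct positive lengths. A graceful graph is $\varepsilon$-graceful for every $\varepsilon>0$.

**Theorem 2.** *There are absolute constants $\varepsilon>0$ and $k$ such that, given a $k$-colorable graph $G$ with a universal vertex, it is NP-hard to distinguish the case that $G$ is graceful from the case that $G$ is not $\varepsilon$-graceful.*

Both reductions are deterministic polynomial-time many-one reductions. By Theorem 2, unless P = NP, neither of the following parameters of a connected graph has a polynomial-time approximation scheme:

* the *gracefulness*, which is the least $L$ such that some injection into $\{0,\dots,L\}$ gives all edges different lengths;
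* the *gracesize*, which is the largest number of distinct lengths produced by an injection into $\{0,\dots,m\}$.

This contrasts with trees. For every $\varepsilon>0$, all sufficiently large trees are $\varepsilon$-graceful, by a theorem of Letzter, Pokrovskiy and Williams [13].

### The method

Biedl and Mondal [5] prove that strictly-upward drawing of a tree on a given grid is NP-hard. They add so many leaves that every available grid point must be used. They then build *walls*, which occupy most of each alternate layer and leave only certain regions free. The gadgets encoding the input must distribute themselves among those regions.

We follow this plan with edge lengths in place of grid points. The range of labels is divided into $K$ regions. A wall uses almost all short lengths, so gadget edges must be long. Each gadget vertex chooses a region, and these choices encode a graph coloring. Leaves take up the remaining lengths.

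The difficulty is that a labeling, unlike a strictly-upward drawing, has no layers to hold a wall in place. We therefore use a wall that need not stay in place. It is a quasirandom graph with about $m/2$ edges, and it has two properties.

1. It has nearly the maximum possible supply of short edges under *every* labeling. We measure this with the window count that Erdős and Turán [7] used for Sidon sets.
2. It has one particular labeling that leaves a structured set of lengths unused. This set accommodates the gadgets for *any* proper $K$-coloring of the input.

### External results

We use two known hardness theorems. Everything else is proved below. As usual, $\chi$ is the chromatic number and $\alpha$ is the independence number.

**Theorem A** (Zuckerman [18], derandomizing Feige and Kilian [8]). *For every fixed $0<\eta<1/2$, it is NP-hard to distinguish $n$-vertex graphs with $\chi\le n^{\eta}$ from those with $\chi\ge n^{1-\eta}$.*

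**Theorem B** (Khot [12]; this formulation is also used in [14]). *For every sufficiently large integer $\kappa$ there is a constant $\Delta$ such that, among $n$-vertex graphs of maximum degree at most $\Delta$, it is NP-hard to distinguish those with $\chi\le\kappa$ from those with $\alpha\le n/\kappa^{(\log\kappa)/25}$.*

Theorem 1 uses only Theorem A, and Theorem 2 uses only Theorem B.

## 2. Four lemmas

A *$Q$-coloring* is any map from the vertices to a set of $Q$ colors. Let $\mu_Q(G)$ be the minimum number of monochromatic edges in a $Q$-coloring of $G$. The term *$Q$-colorable* has its usual meaning, namely $\mu_Q(G)=0$.

The first lemma is a standard way of completing a labeling (compare [1, 2]).

**Lemma 3 (padding).** *Let $G_0$ have a universal vertex $o$. Suppose $f:V(G_0)\to\{0,\dots,m\}$ satisfies $f(o)=0$ and gives the edges pairwise distinct positive lengths. Attach leaves to $o$ until the graph has $m$ edges. Then $f$ extends to a graceful labeling of the resulting graph.*

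*Proof.* Label the new leaves bijectively with the numbers in $\{1,\dots,m\}$ that are not yet lengths. Each of $1,\dots,m$ is now the length of exactly one edge. The label of any $v\ne o$ equals the length of $ov$, so the labeling is injective. ∎

The second lemma is the Erdős–Turán window count, stated in terms of colorings.

**Lemma 4 (windows).** *Let $Q\ge2$ be an integer. If $G$ has $m\ge1$ edges and is $Q^{-2}$-graceful, then*
$$\mu_Q(G)\le \frac{m}{2Q}+\frac{5m}{2Q^2}.$$

*Proof.* Put $\varepsilon=Q^{-2}$, let $f$ witness that $G$ is $\varepsilon$-graceful, and put $w=\lceil(1+\varepsilon)m/(Q-1)\rceil$. Choose $r$ uniformly from $\{0,\dots,w-1\}$ and give each vertex $v$ the color $\lfloor(f(v)+r)/w\rfloor$. Since $0\le f(v)\le(Q-1)w$, all colors lie in $\{0,\dots,Q-1\}$. An edge of length $d$ is monochromatic with probability $\max(0,1-d/w)$.

Select one edge of each positive length that occurs. At most $\varepsilon m$ edges are not selected. The expected number of monochromatic edges is therefore at most
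$$\sum_{d=1}^{w-1}\Bigl(1-\frac dw\Bigr)+\varepsilon m=\frac{w-1}{2}+\varepsilon m\le\frac{m}{2(Q-1)}+\frac{3\varepsilon m}{2}.$$
Finally, $\frac1{2(Q-1)}\le\frac1{2Q}+\frac1{Q^2}$ for $Q\ge2$. ∎

**Lemma 5 (Bose [6]).** *Let $p$ be a prime power and $M=p^2-1$. There is a set $S\subseteq\{0,\dots,M-1\}$ of size $p$ such that the differences $u-v$, over ordered pairs of distinct $u,v\in S$, are pairwise distinct modulo $M$.*

*Proof.* Let $\theta$ generate $\mathbb F_{p^2}^{*}$, so $\theta\notin\mathbb F_p$. For $a\in\mathbb F_p$, define $\lambda(a)\in\{0,\dots,M-1\}$ by $\theta^{\lambda(a)}=\theta+a$. Let $S$ be the set of these $p$ numbers.

Suppose $\lambda(a)-\lambda(b)\equiv\lambda(c)-\lambda(d)\pmod M$ with $a\ne b$. Then $(\theta+a)(\theta+d)=(\theta+b)(\theta+c)$. Since $1$ and $\theta$ are linearly independent over $\mathbb F_p$, we get $a+d=b+c$ and $ad=bc$. Hence $\{a,d\}=\{b,c\}$ as multisets, so $a=c$ and $b=d$. ∎

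Now let $q$ be a prime power and $X=\mathbb F_q^2$. A *direction* is one of the $q+1$ one-dimensional subspaces of $X$. For $x\ne x'$, let $\operatorname{dir}(x,x')$ be the direction spanned by $x-x'$. For a set $D$ of directions and $A,B\subseteq X$, put
$$e_D(A,B)=\bigl|\{(x,x')\in A\times B:\ x\ne x',\ \operatorname{dir}(x,x')\in D\}\bigr|.$$
The next lemma is a case of the expander mixing lemma [3].

**Lemma 6 (mixing).** *If $|D|\le q$, then $e_D(A,B)\ge\frac{|D|}{q}|A||B|-q^3$.*

*Proof.* Let $\Gamma$ be the adjacency matrix of the graph on $X$ in which distinct $x,x'$ are adjacent when $\operatorname{dir}(x,x')\in D$. Let $J$ be the all-ones matrix. The additive characters $\psi$ of $X$ form an orthogonal eigenbasis for both matrices.

The eigenvalue of $\Gamma$ at $\psi$ is $\sum_{\ell\in D}\sum_{v\in\ell\setminus\{0\}}\psi(v)$. The inner sum is $q-1$ if $\psi$ is trivial on $\ell$, and $-1$ otherwise. A nontrivial character is trivial on at most one direction, because two directions span $X$. Its eigenvalue is therefore $q-|D|$ or $-|D|$ for $\Gamma$, and $0$ for $J$. The trivial character has eigenvalue $|D|(q-1)$ for $\Gamma$ and $q^2$ for $J$.

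Thus $\Gamma-\frac{|D|}{q}J$ has operator norm at most $q$. Applying this to the indicator vectors of $A$ and $B$ bounds the error by $q\sqrt{|A||B|}\le q^3$. ∎

## 3. The reduction

Both theorems follow from the next proposition. Theorem 1 needs only the case $s=T=1$.

**Proposition 7.** *Let $K\ge2$ be a power of two, and let $Q\ge2$ and $s,T,N\ge1$ be integers. Let $H_1,\dots,H_T$ be graphs on a common vertex set $Z$ of size $N$, such that each pair of vertices is an edge in at most $s$ of them. In time polynomial in $KQsNT$, one can construct a graph $G$ with a universal vertex $o$ and the following properties.*

**(a)** *If every $H_t$ is $K$-colorable, then $G$ has a graceful labeling in which $o$ has label $0$.*

**(b)** *$G$ is not $Q^{-2}$-graceful if*
$$\sum_{t=1}^T\mu_Q(H_t)\ \ge\ \frac{32\,sK^2N^2}{Q^2}.\tag{1}$$

### 3.1 Construction

Put $P=KQsNT\ge4$. Let $q$ be the least power of two with $q\ge P^3$, and set
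$$X=\mathbb F_q^2,\qquad m=Kq^4 .$$
Make the following choices arbitrarily.

* A set $Y=\{y_0,\dots,y_T\}$ of $T+1$ points of $X$. Put $X'=X\setminus Y$.
* Disjoint sets $X_z\subseteq X'$ for $z\in Z$, each of size $b=\lceil q^2/(2N)\rceil$. They fit because $Nb\le q^2/2+N\le q^2-T-1$.
* Disjoint sets $D_0,\dots,D_{K-1}$ of $q/K$ directions each.
* Disjoint subsets $R_1,\dots,R_s$ of $D_{K-1}$, each of size $\lfloor q/(Ks)\rfloor\ge q/(2Ks)$.

**The wall.** The graph $W$ has vertices $(x,i)$ with $x\in X'$ and $0\le i<K$. Vertices $(x,i)$ and $(x',i')$ are adjacent exactly when
$$x\ne x'\quad\text{and}\quad\operatorname{dir}(x,x')\in D_{\min(i,i')}.$$

**The gadgets.** For an edge $e$ of $H_t$, let $j(t,e)\in\{1,\dots,s\}$ be the number of indices $t'\le t$ with $e\in E(H_{t'})$. For $1\le t\le T$, the graph $F_t$ has a vertex $[x,t]$ for every $x\in\bigcup_z X_z$. For $x\in X_z$ and $x'\in X_{z'}$, the vertices $[x,t]$ and $[x',t]$ are adjacent exactly when
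$$zz'\in E(H_t)\quad\text{and}\quad\operatorname{dir}(x,x')\in R_{j(t,zz')}.$$
For a gadget edge, the points $x,x'$ determine $zz'$, their direction determines $j(t,zz')$, and these together determine $t$. Hence:

> **(∗)** For distinct points $x,x'$, there is at most one $t$ such that $[x,t]$ and $[x',t]$ are adjacent. If there is one, then $\operatorname{dir}(x,x')\in D_{K-1}$.

**The padding.** Let $G_0$ be the disjoint union of $W,F_1,\dots,F_T$, together with a new vertex $o$ adjacent to all their vertices. We bound its number of edges.

* Each vertex of $W$ has at most $K\cdot(q/K)(q-1)<q^2$ neighbors in $W$. So $W$ has at most $m/2$ edges.
* By (∗), the gadgets together have at most $q^4/(2K)\le m/8$ edges.
* The degree of $o$ is at most $(K+T)q^2\le2q^3\le m/4$.

Thus $G_0$ has fewer than $m$ edges. Obtain $G$ by attaching leaves to $o$ until there are exactly $m$ edges.

Since $q<2P^3$, the construction takes time polynomial in $P$. This includes building $\mathbb F_q$ by exhaustive search for an irreducible polynomial.

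### 3.2 Proof of (a)

Let $c_t:Z\to\{0,\dots,K-1\}$ be a proper coloring of $H_t$. Apply Lemma 5 with $p=q^2$, so that $M=q^4-1$. Choose a bijection $\sigma:X\to S$ that sends $Y$ to the $T+1$ smallest elements of $S$. Then
$$0<\sigma(x)-\sigma(y)<M\qquad\text{for all }x\in X',\ y\in Y.\tag{2}$$

Give each vertex $v\neq o$ of $G_0$ a *point* $x(v)$, a *type* $t(v)$ and a *region* $h(v)$, as follows.

| vertex $v$ | $x(v)$ | $t(v)$ | $h(v)$ |
|---|---|---|---|
| wall vertex $(x,i)$ | $x$ | $0$ | $i$ |
| gadget vertex $[x,t]$ with $x\in X_z$ | $x$ | $t$ | $c_t(z)$ |

These three values determine $v$. Define
$$f(o)=0,\qquad f(v)=h(v)M+\sigma(x(v))-\sigma(y_{t(v)}).$$
By (2), all labels lie in $[0,KM)\subseteq[0,m]$.

To each ordered pair $(u,v)$ of adjacent vertices of $G_0$, assign a *signature*:
$$
(x,x',\delta)=\begin{cases}
(x(u),\ x(v),\ h(u)-h(v))&\text{if }u,v\ne o,\\
(x(u),\ y_{t(u)},\ h(u))&\text{if }v=o,\\
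(y_{t(v)},\ x(v),\ -h(v))&\text{if }u=o.
\end{cases}
$$
In the first case $u$ and $v$ have the same type. So in every case $x\ne x'$ and
$$f(u)-f(v)=\delta M+\sigma(x)-\sigma(x').$$
This number is nonzero modulo $M$. By Lemma 5, its residue determines the ordered pair $(x,x')$. Its value then determines $\delta$. Thus $f(u)-f(v)$ determines the signature.

We claim that the signature determines $(u,v)$.

1. Suppose one of $x,x'$ lies in $Y$. Then the edge contains $o$. The signature gives its orientation and the point, type and region of its other endpoint.
2. Suppose $x,x'\in X'$ and $\operatorname{dir}(x,x')\in D_i$ with $i<K-1$. By (∗), the edge belongs to the wall. We know that $\min(h(u),h(v))=i$ and $h(u)-h(v)=\delta$, which determines both regions.
3. Suppose $x,x'\in X'$ and $\operatorname{dir}(x,x')\in D_{K-1}$. A wall edge with this direction has both endpoints in region $K-1$, so it has $\delta=0$. A gadget edge has $\delta\ne0$, because each $c_t$ is proper. So if $\delta=0$, the pair is $((x,K-1),(x',K-1))$. If $\delta\ne0$, the pair is $([x,t],[x',t])$ for the unique $t$ given by (∗).

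These cases are exhaustive, which proves the claim.

Two different edges of equal length could be oriented to have the same signed difference. Hence the edges of $G_0$ have pairwise distinct positive lengths. Lemma 3 now gives (a). ∎

### 3.3 Proof of (b)

Assume (1), and fix any $Q$-coloring of $G$. We count its monochromatic edges in the wall and in the gadgets.

**The wall.** Let $U$ be the set of wall vertices of one color, and put $U_i=\{x:(x,i)\in U\}$. By Lemma 6,
$$2\,|E(W[U])|=\sum_{i,i'=0}^{K-1}e_{D_{\min(i,i')}}(U_i,U_{i'})\ge\frac{|U|^2}{K}-K^2q^3 .$$
The $Q$ sets $U$ partition $K|X'|$ vertices, so $\sum_U|U|^2\ge K^2|X'|^2/Q$. Also $|X'|^2\ge q^4-2(T+1)q^2$ and $(T+1)/Q\le T$. The number of monochromatic wall edges is therefore at least
$$\frac{m}{2Q}-KTq^2-\tfrac12QK^2q^3 .\tag{3}$$

**The gadgets.** Fix $t$. Let $X_z^c$ be the set of $x\in X_z$ for which $[x,t]$ has color $c$. Color $H_t$ randomly, giving each $z$ the color $c$ with probability $|X_z^c|/b$, independently for different $z$. The expected number of monochromatic edges is at least $\mu_Q(H_t)$. Hence
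$$\sum_{zz'\in E(H_t)}\sum_c|X_z^c|\,|X_{z'}^c|\ge b^2\mu_Q(H_t).$$
By Lemma 6 and $|R_j|/q\ge1/(2Ks)$, the number of monochromatic edges of $F_t$ is
$$\sum_{zz'\in E(H_t)}\sum_c e_{R_{j(t,zz')}}(X_z^c,X_{z'}^c)\ \ge\ \frac{b^2}{2Ks}\,\mu_Q(H_t)-Qq^3|E(H_t)| .$$
We have $b^2/(2Ks)\ge m/(8sK^2N^2)$ and $\sum_t|E(H_t)|\le sN^2/2$. Summing over $t$ and using (1), the number of monochromatic gadget edges is at least
$$\frac{4m}{Q^2}-\tfrac12QsN^2q^3.\tag{4}$$

**The total.** Let $\mathcal E$ be the sum of the three terms subtracted in (3) and (4). Since $P=KQsNT$ and $q\ge P^3$,
$$Q^2\mathcal E=Q^2KTq^2+\tfrac12Q^3K^2q^3+\tfrac12Q^3sN^2q^3\le P^2q^2+P^3q^3\le2q^4\le m.$$
Adding (3) and (4) therefore gives
$$\mu_Q(G)\ge\frac{m}{2Q}+\frac{3m}{Q^2}.$$
By Lemma 4, $G$ is not $Q^{-2}$-graceful. This completes the proof of Proposition 7. ∎

## 4. Proof of Theorem 1

A graceful labeling can be checked in polynomial time, so the problem is in NP.

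For hardness, let $H$ be an $n$-vertex instance of Theorem A with $\eta=0.1$. We may assume that $n$ exceeds a suitable constant, since smaller instances can be solved directly. Let $K$ be the least power of two with $K\ge n^{0.1}$. Apply Proposition 7 with this $K$ and
$$s=T=1,\qquad H_1=H,\qquad N=n,\qquad Q=\lfloor n^{0.9}/2\rfloor .$$
This produces $G$ in time polynomial in $n$.

If $\chi(H)\le n^{0.1}$, then $G$ is graceful by (a).

Suppose instead that $\chi(H)\ge n^{0.9}$. Take a $Q$-coloring of $H$ with $\mu_Q(H)$ monochromatic edges. Select one endpoint of each such edge, and give every selected vertex its own new color. The result is a proper coloring, so
$$\mu_Q(H)\ge\chi(H)-Q\ge Q.$$
For large $n$ we have $Q^3\ge128\,n^{2.2}\ge32K^2n^2$, so (1) holds. By (b), $G$ is not $Q^{-2}$-graceful, and in particular it is not graceful. ∎

## 5. Proof of Theorem 2

To obtain a constant gap, we must apply Proposition 7 with $Q$ constant. Condition (1) then requires the graphs $H_t$ to have $\Omega(N^2)$ edges in total. We achieve this by packing many copies of a bounded-degree instance onto one vertex set. A product construction then amplifies the gap.

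### 5.1 Packing

We use the packing theorem of Sauer and Spencer. We include the proof because we need an algorithm.

**Lemma 8 ([17]).** *Let $A$ and $B$ be graphs on the same $n$ vertices, with maximum degrees at most $a$ and $\Delta$ respectively. If $2a\Delta<n$, then in polynomial time one can permute the vertices of $B$ so that it shares no edge with $A$.*

*Proof.* Suppose $uv$ is a common edge. Call a two-step walk starting at $u$ *mixed* if one step is in $A$ and the other is in $B$. For each of the two orders there are at most $a\Delta$ such walks, and $u,v,u$ is one of them. So at most $2a\Delta-2$ vertices other than $u$ are ends of mixed walks. Choose $z\notin\{u,v\}$ that is not such an end, and exchange $u$ and $z$ in $B$.

After the exchange, a common edge $uw$ or $zw$ with $w\notin\{u,z\}$ would mean that $u,w,z$ was a mixed walk before the exchange. So there is no such edge, and in particular $uv$ is no longer common. All other pairs are unaffected. The number of common edges has decreased, and we repeat until it is zero. ∎

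### 5.2 The graphs $H_t$

In Theorem B, take $\kappa$ to be a power of two so large that $\kappa^{(\log\kappa)/25}\ge2\kappa^3$. Put $\rho=\kappa^3$. Fix an integer $s\ge1$ with
$$\kappa^s\ge2^{13}\rho\Delta^2s^3,\tag{5}$$
and set
$$K=\kappa^s,\qquad Q=\rho^s/4=K^3/4 .$$
These are absolute constants. The number $K$ is a power of two, and $Q\ge2$ is an integer.

Let $B$ be an instance of Theorem B on a set $V$ of $n$ vertices. Thus $B$ has maximum degree at most $\Delta$, and either $\chi(B)\le\kappa$ or $\alpha(B)\le n/(2\rho)$.

Put $T=\lceil n/(2\Delta^2)\rceil$. A union of at most $T-1$ copies of $B$ has maximum degree at most $(T-1)\Delta$, and $2(T-1)\Delta^2<n$. Repeated use of Lemma 8 therefore gives pairwise edge-disjoint copies $B_1,\dots,B_T$ of $B$ on $V$.

Let $Z=V^s$ and $N=n^s$. Define $H_t$ on $Z$ by
$$zz'\in E(H_t)\iff z_iz'_i\in E(B_t)\text{ for some }i\in\{1,\dots,s\}.$$
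For each $i$, the pair $z_iz_i'$ is an edge of at most one $B_t$. So each pair $zz'$ is an edge of at most $s$ of the graphs $H_t$. Proposition 7 now yields a graph $G$ in time polynomial in $n$.

**Suppose $\chi(B)\le\kappa$.** Applying a proper $\kappa$-coloring of $B_t$ in every coordinate gives a proper $K$-coloring of $H_t$. By (a), $G$ has a graceful labeling in which $o$ has label $0$.

**Suppose $\alpha(B)\le n/(2\rho)$.** We verify (1). Fix $t$ and a $Q$-coloring of $H_t$. Call a color class $U$ *large* if $|U|\ge N/(2Q)$.

For a large class $U$, let $A_i$ be the set of $v\in V$ that occur as the $i$th coordinate of at least $|U|/(2sn)$ members of $U$. At most $|U|/2$ members $z$ of $U$ have $z_i\notin A_i$ for some $i$. Therefore
$$\prod_{i=1}^s|A_i|\ge\frac{|U|}{2}\ge\frac{N}{4Q}=\Bigl(\frac n\rho\Bigr)^s,$$
and $|A_i|\ge n/\rho$ for some $i$. Fix such an $i$.

Deleting one endpoint of each edge of $B_t[A_i]$ leaves an independent set. So $B_t[A_i]$ has at least $|A_i|-\alpha(B)\ge n/(2\rho)$ edges. For each such edge $vv'$, every member of $U$ with $i$th coordinate $v$ is adjacent in $H_t$ to every member of $U$ with $i$th coordinate $v'$. Different edges $vv'$ give disjoint sets of pairs. Hence
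$$|E(H_t[U])|\ge\frac{n}{2\rho}\Bigl(\frac{|U|}{2sn}\Bigr)^2=\frac{|U|^2}{8\rho s^2n}.$$

There are at most $Q$ large classes, and they cover at least $N/2$ vertices. The sum of their squared sizes is thus at least $N^2/(4Q)$. It follows that $\mu_Q(H_t)\ge N^2/(32\rho s^2nQ)$. Summing over the $T\ge n/(2\Delta^2)$ values of $t$ gives
$$\sum_{t=1}^T\mu_Q(H_t)\ge\frac{N^2}{64\rho\Delta^2s^2Q}\ge\frac{32\,sK^2N^2}{Q^2}.$$
The last inequality is equivalent to $Q\ge2^{11}\rho\Delta^2s^3K^2$, which follows from (5) and $Q=K^3/4$. So (1) holds, and by (b) the graph $G$ is not $Q^{-2}$-graceful.

### 5.3 Bounding the chromatic number

Set
$$\varepsilon=\frac1{2Q^2},\qquad k=2Q^2+1 .$$
Color the vertices of $G-o$ one at a time with $k-1$ colors. Give each vertex a color that occurs least often among its earlier neighbors. At most $m/(k-1)=\varepsilon m$ edges become monochromatic. Delete these edges and attach the same number of new leaves to $o$. The resulting graph $G'$ has $m$ edges, is $k$-colorable, and has $o$ as a universal vertex.

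If $G$ has a graceful labeling in which $o$ has label $0$, then $G'$ is graceful by Lemma 3.

Conversely, suppose a map witnesses that $G'$ is $\varepsilon$-graceful. Restrict it to $V(G)$. This loses at most $\varepsilon m$ lengths, namely those of the new leaf edges. So $G$ is $2\varepsilon$-graceful, that is, $Q^{-2}$-graceful.

Hence $G'$ is graceful when $\chi(B)\le\kappa$, and $G'$ is not $\varepsilon$-graceful when $\alpha(B)\le n/(2\rho)$. This proves Theorem 2. ∎

## 6. Concluding remarks

By Theorem 1, unless NP = coNP, there is no system of polynomial-size, efficiently checkable certificates that covers all non-graceful graphs. In this sense the classical obstructions cannot be extended to a good characterization.

The reduction needs a vertex of large degree for the padding. It also needs a wall that is far from bipartite, since Lemma 4 gives no information about bipartite graphs. It therefore does not settle the complexity for bounded-degree graphs or bipartite graphs, and it has no bearing on the Graceful Tree Conjecture.

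## References

1. B. D. Acharya, Construction of certain infinite families of graceful graphs from a given graceful graph, *Defence Science Journal* 32 (1982), 231–236.
2. B. D. Acharya, S. B. Rao and S. Arumugam, Embeddings and NP-complete problems for graceful graphs, in *Labelings of Discrete Structures and Applications*, Narosa, 2008.
3. N. Alon and F. R. K. Chung, Explicit construction of linear sized tolerant networks, *Discrete Mathematics* 72 (1988), 15–19.
4. C. Antony, Laavanya D. and Devi Yamini S., Graceful coloring is computationally hard, arXiv:2407.02179, 2024.
5. T. Biedl and D. Mondal, On upward drawings of trees on a given grid, arXiv:1708.09515, 2017.
6. R. C. Bose, An affine analogue of Singer's theorem, *Journal of the Indian Mathematical Society* 6 (1942), 1–15.
7. P. Erdős and P. Turán, On a problem of Sidon in additive number theory, and on some related problems, *Journal of the London Mathematical Society* 16 (1941), 212–215.
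8. U. Feige and J. Kilian, Zero knowledge and the chromatic number, *Journal of Computer and System Sciences* 57 (1998), 187–199.
9. J. A. Gallian, A dynamic survey of graph labeling, *Electronic Journal of Combinatorics*, Dynamic Survey DS6.
10. S. W. Golomb, How to number a graph, in *Graph Theory and Computing*, Academic Press, 1972, 23–37.
11. R. L. Graham and N. J. A. Sloane, On additive bases and harmonious graphs, *SIAM Journal on Algebraic and Discrete Methods* 1 (1980), 382–404.
12. S. Khot, Improved inapproximability results for MaxClique, chromatic number and approximate graph coloring, *Proc. 42nd FOCS*, 2001, 600–609.
13. S. Letzter, A. Pokrovskiy and E. Williams, On the gracesize of trees, preprint, 2025.
14. M. Mastrolilli and O. Svensson, Hardness of approximating flow and job shop scheduling problems, *Journal of the ACM* 58(5), 2011.
15. S. B. Rao and U. K. Sahoo, Embeddings in Eulerian graceful graphs, *Australasian Journal of Combinatorics* 62 (2015), 128–139.
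16. A. Rosa, On certain valuations of the vertices of a graph, in *Theory of Graphs (Rome, 1966)*, Gordon and Breach, 1967, 349–355.
17. N. Sauer and J. Spencer, Edge disjoint placement of graphs, *Journal of Combinatorial Theory, Series B* 25 (1978), 295–302.
18. D. Zuckerman, Linear degree extractors and the inapproximability of Max Clique and Chromatic Number, *Theory of Computing* 3 (2007), 103–128.
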